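\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,vmargin={2cm,3cm},includehead]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\e}{\varepsilon}

\title[A short proof of recurrence for pretentious systems]{A short proof of recurrence for pretentious systems along generalized Pythagorean triples}
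\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Frantzikinakis and Mountakis that pretentious multiplicative actions are multiply recurrent along the solutions of $ax^2+by^2=cz^2$ whenever $(a,b,c)$ is a Rado triple. The idea is to sift each quadratic form in the parametrization of the solutions up to a level of its own. This turns the oscillating phases of pretentious functions into increments with independent starting points, to which a Poincar\'e-type argument applies. We recover the known lower bounds for the measure of the intersection, and show that they hold for a set of parameters of positive lower density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Arithmetic Ramsey theory asks which equations cannot be avoided by a finite coloring of the natural numbers. An equation in $x,y,z$ is \emph{partition regular} if each such coloring admits a monochromatic solution with $x,y,z$ distinct. By Rado's theorem~\cite{Rado}, the equation $ax+by=cz$ has this property exactly for the following coefficients.

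\begin{definition}
A \emph{Rado triple} is a triple $(a,b,c)\in\N^3$ with $c\in\{a,b,a+b\}$.
\end{definition}

It is conjectured in \cite[Conjecture~1]{FM} that the same condition governs the equation
\begin{equation}\label{E:eq}
ax^2+by^2=cz^2.
\end{equation}
The case $a=b=c=1$ is the problem of Erd\H{o}s and Graham on Pythagorean triples, which has been settled for two colors \cite{HKM,Leng}. Results in which only two of the three variables have to share a color were obtained in \cite{FH,FKM1,FKM2}. Frantzikinakis and Mountakis~\cite{FM} recast the conjecture as a multiple recurrence problem, and solved that problem for the class of systems defined next. The terminology is recalled in Sections~\ref{SS:mf} and~\ref{SS:spectral}.

\begin{definition}
A \emph{multiplicative action} $(X,\CX,\mu,T_n)$ is an action $(T_r)_{r\in\Q_{>0}}$ of the group $(\Q_{>0},\times)$ by invertible measure-preserving transformations of a probability space $(X,\CX,\mu)$. It is \emph{pretentious} if, for each $F\in L^2(\mu)$, the spectral measure of $F$ gives full mass to the pretentious multiplicative functions.
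\end{definition}

To our knowledge, the proof in \cite{FM} is the only one available. Leng~\cite{Leng} adapts its congruence construction in his proof of the two-color case. Azevedo and Moreira~\cite{AM} show that, when the Rado triple consists of squares, any finitely many unimodular completely multiplicative functions are simultaneously close to $1$ on some solution of \eqref{E:eq}. Their functions need not be pretentious, but the corresponding systems have discrete spectrum, whereas a pretentious action may have continuous spectrum.

\subsection{Main results}
Our aim is a short and self-contained proof of \cite[Theorem~1.1]{FM}, which we state together with its accompanying lower bounds.

\begin{theorem}[Frantzikinakis--Mountakis]\label{T:Main}
Suppose that $(a,b,c)$ is a Rado triple, that $(X,\CX,\mu,T_n)$ is a pretentious multiplicative action, and that $A\in\CX$ has positive measure. Then \eqref{E:eq} has a solution in distinct $x,y,z\in\N$ with
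$$
\mu(T_x^{-1}A\cap T_y^{-1}A\cap T_z^{-1}A)>0.
$$
Moreover, for any $\e>0$ this measure can be made larger than $\mu(A)^\kappa-\e$, where $\kappa=3$ if one of $ab,ac,bc$ is a square, and $\kappa=4$ otherwise.
\end{theorem}

\begin{rmk}
These are the exponents of \cite[Theorems~4.1 and~5.1]{FM}. There the bounds hold for a set of parameters $(m,n)$ of positive upper density, and our argument gives positive lower density. It also gives the exponent $2$ when $a+b=c$ and $ab$ is a square, as for $x^2+y^2=2z^2$.
\end{rmk}

We deduce Theorem~\ref{T:Main} from a statement about any number of quadratic forms.

\begin{definition}
A \emph{monic form} is a polynomial $m^2+\beta mn+\gamma n^2$ with $\beta,\gamma\in\Z$ and nonzero discriminant $\beta^2-4\gamma$. Two monic forms have the same \emph{type} if the product of their discriminants is a square. In particular, the reducible monic forms make up one type.
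\end{definition}

\begin{theorem}\label{T:monic}
Let $P_1,\dots,P_k$ be pairwise coprime monic forms, of exactly $d$ different types. Let $(X,\CX,\mu,T_n)$ be a pretentious multiplicative action, $A\in\CX$, and $\e>0$. Then the pairs $(m,n)\in\N^2$ for which all $P_j(m,n)$ are positive and
\begin{equation}\label{E:monic}
\mu\Big(\bigcap_{j=1}^kT_{P_j(m,n)}^{-1}A\Big)>\mu(A)^{d+1}-\e
\end{equation}
form a set of positive lower density. The exponent $d+1$ can be lowered to $d$ if $d=2$, or if $d=3$ and one of the forms is reducible.
\end{theorem}

\subsection{Proof strategy}
Suppose that $a+b=c$. Then \eqref{E:eq} has solutions parametrized by three monic forms $P_1,P_2,P_3$. Let $f$ be pretentious, say $f(p)=\chi(p)p^{it}e^{i\theta(p)}$ with $\sum_p\theta(p)^2/p<\infty$, and let $w$ be large. For most $(m,n)\equiv(1,0)\pmod{w!}$ in a small box near $(N,0)$, the value $f(P_j(m,n))$ is close to
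\begin{equation}\label{E:phase}
N^{2it}\exp\Big(i\sum_{w<p\le N}\frac{\omega_j(p)\theta(p)}{p}\Big),
\end{equation}
where $\omega_j(p)$ counts the roots of $P_j(x,1)$ modulo $p$. The difficulty is that the sum may diverge, and that it depends on $j$.

In \cite{FM} this phase is neutralized by forcing highly divisible integers $Q_j$ to divide the values $P_j(m,n)$ and averaging over the $Q_j$. That requires constructing several factors of the system, identifying them as characteristic for the averages, and treating five cases according to the shape of the equation and the reducibility of the forms.

We remove primes instead of inserting them. If we keep only those $(m,n)$ for which $P_j(m,n)$ has no prime factor up to some level, then the sum in \eqref{E:phase} starts at that level. The point is that \emph{the three levels can be chosen independently}. Take a rapidly increasing sequence $L_1<L_2<\cdots$, put $N=L_s$, and sift $P_j$ up to $L_{l_j}$, where $l_j<s$. We find rationals $r_{j,l}$ such that, apart from a transformation common to all $j$, the map $T_{P_j(m,n)}$ acts on $A$ nearly as $T_{r_{j,l_j}/r_{j,s}}$ does.

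What remains is as easy as Poincar\'e recurrence. For each $j$, the sets
$$
T_{r_{j,s}}^{-1}A\setminus\bigcup_{l<s}T_{r_{j,l}}^{-1}A,\qquad s=1,2,\dots,
$$
are disjoint, so for some $s\ll1/\mu(A)$ all three of them are much smaller than $A$. Then most of $A$ lies in each of the three unions $\bigcup_{l<s}T_{r_{j,l}/r_{j,s}}^{-1}A$, and some choice of $l_1,l_2,l_3$ gives an intersection of measure $\gg\mu(A)^4$. Lemma~\ref{L:rec} is a sharp form of this argument.

When $a=c$, the third form is $2amn$. We handle it with the mean ergodic theorem, by averaging over dilations of $n$ as in \cite{FKM1,FM}.

No result of \cite{FM} is used, and we prove the one concentration estimate that we need. The outside inputs are Mertens' estimate for $\sum1/p$, Bochner's theorem, and the mean ergodic theorem.

\subsection{An open problem}
We do not know whether the larger exponent in Theorem~\ref{T:Main} is necessary.

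\begin{problem*}
Does Theorem~\ref{T:Main} hold with $\kappa=3$ for the equation $2x^2+3y^2=5z^2$?
\end{problem*}

\subsection{Notational conventions}
We write $[N]:=\{1,\dots,N\}$, and $\E_{u\in U}$ for the average over a finite set $U$. The letter $p$ is reserved for primes, $v_p$ is the $p$-adic valuation, and $\P(L,L']$ is the set of primes with $L<p\le L'$. The lower density of $G\subset\N^2$ is $\liminf_{N\to\infty}|G\cap[N]^2|/N^2$. Implicit constants may depend on the forms under discussion, and any further dependence is shown by subscripts.

\section{Background and preliminary results}

\subsection{Background on multiplicative functions}\label{SS:mf}
Let $\M$ be the compact group of completely multiplicative functions from $\N$ to the unit circle, viewed as the dual of $(\Q_{>0},\times)$. A function $f\in\M$ is \emph{pretentious} if
$$
\D(f,\chi\cdot n^{it})^2:=\sum_p\frac{1-\operatorname{Re}\big(f(p)\overline{\chi(p)}p^{-it}\big)}{p}<\infty
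$$
for some Dirichlet character $\chi$ and some $t\in\R$. Let $\M_p$ be the set of such functions.

We can choose $\chi$ and $t$ to be Borel functions of $f\in\M_p$. Indeed, for each $\chi$ and $C\in\N$, the set of $(f,t)\in\M\times[-C,C]$ with $\D(f,\chi\cdot n^{it})\le C$ is compact, since $\D^2$ is a sum of nonnegative continuous functions. The projections of these countably many sets are compact and their union is $\M_p$. Take the first projection that contains $f$, and the least $t$ in the fiber over $f$, which is lower semicontinuous in $f$.

Let $q$ be the modulus of $\chi$. Put $\theta(p):=0$ if $p\mid q$, and otherwise define $\theta(p)\in(-\pi,\pi]$ by
$$
f(p)=\chi(p)\,p^{it}e^{i\theta(p)}.
$$
Since $\theta^2\ll1-\cos\theta$ on $(-\pi,\pi]$, we have
\begin{equation}\label{E:tail}
\tau(y):=\Big(\sum_{p>y}\frac{\theta(p)^2}{p}\Big)^{1/2}\longrightarrow0\quad\text{as }y\to\infty.
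\end{equation}
From now on $q$, $t$, $\theta(p)$ and $\tau(y)$ are regarded as Borel functions on $\M_p$.

\subsection{Spectral measures}\label{SS:spectral}
Given a multiplicative action and $F\in L^2(\mu)$, Bochner's theorem provides a finite measure $\sigma_F$ on $\M$, the \emph{spectral measure} of $F$, with
$$
\int F\circ T_r\cdot\overline F\,d\mu=\int f(r)\,d\sigma_F(f)\qquad(r\in\Q_{>0}).
$$
Fix a pretentious action and a set $A\in\CX$, and put $\sigma:=\sigma_{1_A}$. For Borel functions $u,v$ from $\M_p$ to the unit circle, let
$$
\rho(u,v):=\int_{\M_p}|u-v|\,d\sigma.
$$
This pseudometric is invariant under multiplication and inversion, so errors add when we form products and quotients. We identify $r\in\Q_{>0}$ with the function $f\mapsto f(r)$. Then
$$
\mu(T_r^{-1}A\,\triangle\,T_u^{-1}A)=\int|f(r)-f(u)|^2\,d\sigma(f)\le2\rho(r,u)\qquad(r,u\in\Q_{>0}).
$$
The measure of $\bigcap_jT_{r_j}^{-1}A$ does not change when all $r_j$ are divided by $r_1$. Hence, for any $r_j,u_j\in\Q_{>0}$,
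\begin{equation}\label{E:transfer}
\mu\Big(\bigcap_{j=1}^kT_{r_j}^{-1}A\Big)\ge\mu\Big(\bigcap_{j=1}^kT_{u_j}^{-1}A\Big)-2\sum_{j=1}^k\rho\Big(\frac{r_j}{r_1},\frac{u_j}{u_1}\Big).
\end{equation}

\subsection{Concentration on sifted sets}\label{SS:conc}
Fix pairwise coprime monic forms $P_1,\dots,P_k$, with discriminants $\Delta_j$, and let $\omega_j(p)$ be the number of roots of $P_j(x,1)$ modulo $p$. Let $w_0$ be large in terms of the forms. For $p>w_0$ these roots are simple, and no two forms share one. Also $\omega_j(p)=1+\big(\frac{\Delta_j}{p}\big)\in\{0,2\}$ depends only on the type of $P_j$.

If $p>w_0$ and $(m,n)$ is uniformly distributed modulo $p^2$, then for $j\ne j'$
\begin{equation}\label{E:local}
\begin{gathered}
\Pr(p\mid P_j)=\frac{\omega_j(p)}{p}+O(p^{-2}),\\
\Pr(p^2\mid P_j)\ll p^{-2},\qquad \Pr(p\mid P_j\text{ and }p\mid P_{j'})\ll p^{-2}.
\end{gathered}
\end{equation}
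Indeed, if $p\mid P_j(m,n)$, then either $p$ divides both $m$ and $n$, or $p\nmid n$ and $m/n$ is a root of $P_j(x,1)$ modulo $p$. Each root lifts uniquely modulo $p^2$.

For an integer $w\ge w_0$ and a tuple $\bE=(E_1,\dots,E_k)$ of finite sets of primes greater than $w$, let $S_N=S_N(w,\bE)$ consist of the $(m,n)\in\N^2$ such that
\begin{gather*}
N<m\le N+N/w,\qquad n\le N/w,\qquad (m,n)\equiv(1,0)\pmod{w!},\\
p\nmid P_j(m,n)\quad\text{for all }j\in[k]\text{ and }p\in E_j.
\end{gather*}
The arithmetic conditions are periodic and are satisfied by $(1,0)$, because $P_j(1,0)=1$. Thus $|S_N|\gg_{w,\bE}N^2$ for large $N$. On $S_N$ we have $P_j(m,n)=N^2(1+O(1/w))$, and in particular $0<P_j(m,n)\le2N^2$. For a finite set $E$ of primes, define a function on $\M_p$ by
$$
\phi_j(E):=\exp\Big(i\sum_{p\in E}\frac{\omega_j(p)\theta(p)}{p}\Big).
$$

The next result is a sifted version of the concentration estimates of \cite{KMPT,FKM1,FKM2}. As in those papers, the proof is a Tur\'an--Kubilius variance computation in which the large primes are treated separately. What matters for us is that $w$ does not depend on $\bE$.

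\begin{proposition}\label{P:conc}
For every $\eta>0$ there is $w\ge w_0$ with the following property. For every $\bE$ and all sufficiently large $N$, at least half of the pairs $(m,n)\in S_N(w,\bE)$ satisfy
\begin{equation}\label{E:conc}
\rho\Big(P_j(m,n),\ N^{2it}\phi_j\big(\P(w,N]\setminus E_j\big)\Big)\le\eta\quad\text{for all }j\in[k].
\end{equation}
\end{proposition}

\begin{proof}
We show that for $f\in\M_p$, $w\ge\max(w_0,q)$, and all $\bE$ and $j$,
\begin{equation}\label{E:pointwise}
\limsup_{N\to\infty}\E_{(m,n)\in S_N}\Big|f(P_j(m,n))-N^{2it}\phi_j\big(\P(w,N]\setminus E_j\big)\Big|\ll\frac{1+|t|}{w}+\tau(w).
\end{equation}
This suffices. The left side is always at most $2$, and by \eqref{E:tail} the right side, which does not involve $\bE$, tends to $0$ as $w\to\infty$. By dominated convergence we can therefore fix $w$ so that the $\sigma$-integral of the left side is less than $\eta/(2k)$ for all $\bE$ and $j$. By Fatou's lemma, for large $N$ the sum of the $k$ distances in \eqref{E:conc} has mean less than $\eta/2$ over $S_N$. Markov's inequality then gives the proposition.

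Fix $f,w,\bE,j$. Write $P$ for $P_j(m,n)$, let $Y:=N^{1/5}$, and let $o(1)$ refer to $N\to\infty$. On $S_N$ we have $P\equiv1\pmod{w!}$, so $\chi(P)=1$ and
\begin{equation}\label{E:factor}
f(P)=P^{it}\exp\Big(i\sum_{p>w}v_p(P)\theta(p)\Big),\qquad P^{it}=N^{2it}+O(|t|/w).
\end{equation}

\smallskip
{\bf Step 1 (Primes above $Y$).} For $Y<p\le2N^2$, the number of pairs in $S_N$ with $p\mid P$ is $O(N^2/p)$. If $P_j$ is reducible, then only primes $p\ll N$ occur, and each $n$ allows two residues of $m$ modulo $p$, which gives the bound. If $P_j$ is irreducible, the pairs lie in at most two lattices on which $p\mid P_j$: these are $\{m\equiv xn \pmod p\}$ for the roots $x$, or $p\Z^2$ if there is no root. A nonzero vector $v$ of such a lattice has $p\le|P_j(v)|\ll|v|^2$. So the lattice points are $\gg\sqrt p$ apart, and $O((1+N/\sqrt p)^2)=O(N^2/p)$ of them lie in $S_N$.

For large $N$ we have $v_p(P)\le10$ whenever $p>Y$. The Cauchy--Schwarz inequality and Mertens' estimate now give
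\begin{equation}\label{E:large}
\E_{S_N}\sum_{p>Y}v_p(P)|\theta(p)|+\sum_{Y<p\le N}\frac{\omega_j(p)|\theta(p)|}{p}\ll_{w,\bE}\sum_{Y<p\le2N^2}\frac{|\theta(p)|}{p}\ll\tau(Y)=o(1).
\end{equation}

\smallskip
{\bf Step 2 (Primes up to $Y$).} For $p>w$, let $\Omega_p$ be the set of pairs modulo $p^2$ that satisfy the sifting conditions at $p$. It contains a proportion $1-O(1/p)\ge1/2$ of all pairs. By \eqref{E:local}, the proportion of $\Omega_p$ on which $p^2\mid P$ is $O(p^{-2})$, and the proportion on which $p\mid P$ is
\begin{equation}\label{E:pi}
\pi_p=1_{p\notin E_j}\frac{\omega_j(p)}{p}+O(p^{-2}).
\end{equation}
Both bounds are uniform in $\bE$.

Let $p,p'\in\P(w,Y]$ be distinct. The arithmetic conditions defining $S_N$, together with the events $p\mid P$, $pp'\mid P$ or $p^2\mid P$, are in each case periodic with period $O_{w,\bE}(Y^2)$. The residue classes to such a modulus are equally represented in our box, up to a relative error $O_{w,\bE}(Y^2/N)$. By the Chinese remainder theorem, the three events therefore have probabilities $\pi_p$, $\pi_p\pi_{p'}$ and $O(p^{-2})$ on $S_N$, up to errors $O_{w,\bE}(Y^2/N)$.

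Summed over all $p$ and $p'$, these errors total $O_{w,\bE}(Y^4/N)=o(1)$. Hence $v_p(P)=1_{p\mid P}$ for all $p\le Y$, outside a proportion $O(1/w)+o(1)$ of $S_N$, and
$$
\E_{S_N}\Big|\sum_{w<p\le Y}(1_{p\mid P}-\pi_p)\theta(p)\Big|^2=\sum_{w<p\le Y}\pi_p(1-\pi_p)\theta(p)^2+o(1)\ll\tau(w)^2+o(1).
$$
The error terms in \eqref{E:pi} sum to $O(1/w)$. Combining these facts with \eqref{E:factor}, \eqref{E:large} and $|e^{ix}-e^{iy}|\le|x-y|$ proves \eqref{E:pointwise}.
\end{proof}

\subsection{A recurrence estimate}
For $d=1$ the next lemma is a familiar form of Khintchine's recurrence theorem. For general $d$ it is a finitary analogue of Chu's inequality \cite[Lemma~1.6]{Chu}, from which we borrow the use of H\"older's inequality. The action need not be pretentious here.

\begin{lemma}\label{L:rec}
Let $d\in\N$ and $\e>0$, and let $K\ge2$ satisfy $\lambda:=\sum_{s\le K}1/s>2d/\e$. For any $r_{j,l}\in\Q_{>0}$, where $j\in[d]$ and $l\in[K]$, there are $s\in[K]$ and $l_1,\dots,l_d\in[s-1]$ such that
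$$
\mu\Big(A\cap\bigcap_{j=1}^dT_{r_{j,l_j}/r_{j,s}}^{-1}A\Big)>\mu(A)^{d+1}-\e.
$$
\end{lemma}

\begin{proof}
Put $A_{j,l}:=T_{r_{j,l}}^{-1}A$ and $H_j(s,x):=\E_{l\in[s]}1_A(T_{r_{j,l}/r_{j,s}}x)$. The term $l=s$ shows that $H_j>0$ on $[K]\times A$. Changing variables by $T_{r_{j,s}}$ gives
$$
\sum_{s\le K}\frac1s\int_A\frac{d\mu(x)}{H_j(s,x)}=\sum_{s\le K}\int_{A_{j,s}}\frac{d\mu(x)}{|\{l\le s: x\in A_{j,l}\}|}\le\lambda,
$$
because a point lying in exactly $h$ of the sets $A_{j,1},\dots,A_{j,K}$ contributes $1+\frac12+\dots+\frac1h\le\lambda$.

Equip $[K]\times A$ with the product of the weights $1/(\lambda s)$ and the measure $\mu$. The total mass is $\mu(A)$, and each $1/H_j$ has integral at most $1$. H\"older's inequality, applied to
$$
1=(H_1\cdots H_d)^{1/(d+1)}\prod_{j=1}^dH_j^{-1/(d+1)},
$$
shows that $H_1\cdots H_d$ has integral at least $\mu(A)^{d+1}$. That is,
$$
\sum_{s\le K}\frac1{\lambda s}\,\E_{l_1,\dots,l_d\in[s]}\ \mu\Big(A\cap\bigcap_{j=1}^dT_{r_{j,l_j}/r_{j,s}}^{-1}A\Big)\ge\mu(A)^{d+1}.
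$$
The terms in which some $l_j$ equals $s$ have total weight at most $\sum_sd/(\lambda s^2)\le2d/\lambda<\e$. So one of the other terms has the required size.
\end{proof}

\section{Proof of the recurrence theorem for monic forms}

\begin{proof}[Proof of Theorem~\ref{T:monic}]
Number the forms so that $P_1,\dots,P_d$ have different types, and for $j\in[k]$ let $j^*\in[d]$ be the index of the form with the same type as $P_j$. On sets of primes greater than $w_0$ we then have $\phi_j=\phi_{j^*}$. Let $G$ be the set of pairs described in the theorem, and suppose that its lower density is zero.

Choose $K\ge2$ with $\sum_{s\le K}1/s>4d/\e$. Let $\eta$ be a sufficiently small multiple of $\e/k$, and take $w$ from Proposition~\ref{P:conc}. We write $u\approx v$ if $\rho(u,v)\le C\eta$ for an absolute constant $C$.

\smallskip
{\bf Step 1 (Choosing the scales).} There is a sequence of integers $N\to\infty$ along which $|G\cap[2N]^2|=o(N^2)$. Recall that $S_N\subset[2N]^2$ and $|S_N|\gg_{w,\bE}N^2$. So for each $\bE$ and all large $N$ in this sequence, some pair in $S_N\setminus G$ satisfies \eqref{E:conc}.

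Only finitely many tuples $\bE$ consist of primes below a given bound. We can therefore choose $w=L_0<L_1<\dots<L_{K+1}$ inductively so that the following holds. For every $s\in[K+1]$ and all $E_1,\dots,E_k\subset\P(w,L_{s-1}]$, there is $(m,n)\in\N^2\setminus G$ with
\begin{equation}\label{E:star}
P_j(m,n)>0\quad\text{and}\quad P_j(m,n)\approx L_s^{2it}\,\phi_j\big(\P(w,L_s]\setminus E_j\big)\qquad(j\in[k]).
\end{equation}

\smallskip
{\bf Step 2 (Replacing the phases by rationals).} For $l\in[K]$, apply \eqref{E:star} with $s=K+1$ and every $E_j$ equal to $\P(w,L_l]$. Call the resulting values of the forms $r_{j,l}$, so that
$$
r_{j,l}\approx L_{K+1}^{2it}\,\phi_j\big(\P(L_l,L_{K+1}]\big).
$$
The Archimedean factor cancels in quotients, and we get
\begin{equation}\label{E:incr}
r_{j,l}/r_{j,s}\approx\phi_j\big(\P(L_l,L_s]\big)\qquad(1\le l<s\le K).
\end{equation}

\smallskip
{\bf Step 3 (Finishing the argument).} Lemma~\ref{L:rec} gives $l_1,\dots,l_d<s\le K$ such that the rationals $u_j:=r_{j,l_j}/r_{j,s}$ satisfy
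$$
\mu\Big(\bigcap_{j=1}^dT_{u_j}^{-1}A\Big)>\mu(A)^{d+1}-\e/2.
$$
Apply \eqref{E:star} with this $s$ and with $E_j:=\P(w,L_{l_{j^*}}]$. By \eqref{E:incr}, the resulting pair $(m,n)\notin G$ has $P_j(m,n)\approx L_s^{2it}u_{j^*}$, and so
\begin{equation}\label{E:ratio}
P_j(m,n)/P_1(m,n)\approx u_{j^*}/u_1\qquad(j\in[k]).
\end{equation}
By \eqref{E:transfer}, the left side of \eqref{E:monic} exceeds $\mu(A)^{d+1}-\e/2-O(k\eta)\ge\mu(A)^{d+1}-\e$. Thus $(m,n)\in G$, a contradiction. This proves the first assertion.

\smallskip
{\bf Step 4 (The smaller exponent).} This step is needed only for the sharper bounds. Suppose that $d=2$, or that $d=3$ and $P_3$ is reducible, and define $G$ using the exponent $d$. Steps~1 and~2 are unchanged.

Apply Lemma~\ref{L:rec} to the $d-1$ sequences $(r_{j,l}/r_{1,l})_{l\in[K]}$ with $2\le j\le d$. By \eqref{E:incr}, this gives indices $l_j<s\le K$ and rationals
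$$
u_1:=1,\qquad u_j\approx(\phi_j/\phi_1)\big(\P(L_{l_j},L_s]\big)\quad(2\le j\le d),
$$
with $\mu(\bigcap_{j\le d}T_{u_j}^{-1}A)>\mu(A)^d-\e/2$. Now use \eqref{E:star} with $E_j:=\P(w,L_{l_2}]$ if $j^*\le2$, and with
$$
E_j:=\{p\in\P(w,L_{l_2}]:\omega_1(p)=2\}\cup\{p\in\P(w,L_{l_3}]:\omega_1(p)=0\}
$$
if $j^*=3$. Then \eqref{E:ratio} holds again. This is immediate for $j^*\le2$. For $j^*=3$ we have $\omega_j(p)=2$ for all $p>w$, so the primes with $\omega_1(p)=2$ cancel from the quotient, and the other primes contribute exactly $(\phi_3/\phi_1)(\P(L_{l_3},L_s])$. We reach a contradiction as in Step~3.
\end{proof}

\section{Proof of the main theorem when $a=c$ or $b=c$}

By symmetry we may take $a=c$. Then \eqref{E:eq} is solved by
\begin{equation}\label{E:par1}
x=m^2-abn^2,\qquad y=2amn,\qquad z=m^2+abn^2.
\end{equation}
Two of these values coincide only on finitely many lines, which have density zero. Hence this case of Theorem~\ref{T:Main} is a consequence of the following statement.

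\begin{proposition}\label{P:ac}
Let the action be pretentious, $\mu(A)>0$, and $\e>0$. The set $G$ of $(m,n)\in\N^2$ for which the numbers \eqref{E:par1} are positive and satisfy
$$
\mu(T_x^{-1}A\cap T_y^{-1}A\cap T_z^{-1}A)>\mu(A)^3-\e
$$
has positive lower density.
\end{proposition}

\begin{proof}
Let $h$ be the conditional expectation of $1_A$ on the $\sigma$-algebra of invariant sets. The sets $\{\prod_{p\le R}p^{e_p}:0\le e_p<R\}$ form a F\o lner sequence in $(\Q_{>0},\times)$. By the mean ergodic theorem, one of them, say $\Phi$, satisfies
\begin{equation}\label{E:met}
\big\|\E_{M\in\Phi}1_A\circ T_{Mr}-h\big\|_{L^2(\mu)}<\e/2
\end{equation}
for $r=1$. Since $h$ is invariant, \eqref{E:met} then holds for every $r\in\Q_{>0}$.

The probability measure $d\nu:=h\,d\mu/\mu(A)$ is invariant, and $\nu(A)=\int h^2\,d\mu/\mu(A)\ge\mu(A)$. The action on $(X,\CX,\nu)$ is pretentious, because $F\in L^2(\nu)$ has the same spectral measure as $F\sqrt{h/\mu(A)}\in L^2(\mu)$.

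The monic forms $m^2\pm abM^2n^2$ with $M\in\Phi$ are pairwise coprime and have exactly two types. Apply Theorem~\ref{T:monic} to them and to $\nu$. It gives a set $G'$ of positive lower density such that, for $(m,n)\in G'$, all the forms are positive and
$$
B:=\bigcap_{M\in\Phi}\big(T_{m^2-abM^2n^2}^{-1}A\cap T_{m^2+abM^2n^2}^{-1}A\big)
$$
has $\nu(B)>\mu(A)^2-\e/2$. Taking $r=2amn$ in \eqref{E:met}, we obtain
$$
\E_{M\in\Phi}\,\mu(B\cap T_{2aMmn}^{-1}A)\ge\int_Bh\,d\mu-\e/2=\mu(A)\nu(B)-\e/2>\mu(A)^3-\e.
$$
So for each $(m,n)\in G'$ there is $M\in\Phi$ with $(m,Mn)\in G$. The resulting map from $G'$ to $G$ is at most $|\Phi|$-to-one and enlarges coordinates by a bounded factor. Hence $G$ has positive lower density.
\end{proof}

\section{Proof of the main theorem when $a+b=c$}

Consider the monic forms
$$
P_1:=m^2-2bmn-abn^2,\qquad P_2:=m^2+2amn-abn^2,\qquad P_3:=m^2+abn^2,
$$
whose discriminants are $4bc$, $4ac$ and $-4ab$. They parametrize solutions of \eqref{E:eq}, since
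$$
aP_1^2+bP_2^2=c\big((m^2-abn^2)^2+4abm^2n^2\big)=cP_3^2.
$$
They are also pairwise coprime. Indeed, by this identity a common complex zero of two of them is a zero of all three, hence of $P_2-P_1=2cmn$ and of $P_3$, and so it is $(0,0)$.

Theorem~\ref{T:monic} therefore applies. If $ab$ is a square, then $d=2$ and we get the exponent $2$. Otherwise $d=3$. We then get the exponent $3$ if $ac$ or $bc$ is a square, because one of the forms is reducible, and the exponent $4$ if neither is. Discarding the finitely many lines on which two of the forms agree leaves a set of pairs of positive lower density that give distinct $x,y,z$. This completes the proof of Theorem~\ref{T:Main}. \qed

\end{document}
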